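\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\spann}{span}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}

\title{Degree-Uniform Vertex Patch Preconditioners for Nearly Incompressible Elasticity in Three Dimensions and for Smooth Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that an additive Schwarz method, built from vertex patches and a small coarse space, preconditions the conforming degree $p\ge 6$ discretization of three-dimensional linear elasticity uniformly in the mesh size, the degree and the Lam\'e parameter. The result holds on every shape-regular tetrahedral mesh. The Lam\'e parameter may jump arbitrarily between elements, and no discrete inf-sup constant enters the bound. The proof combines a degree-preserving localization by polar forms with an elimination of the divergence on element interiors. Polar forms also give a preconditioner for $C^r$ splines of degree $p\ge 2^dr+1$ in any dimension $d$, and for their penalized formulations, that is uniform in the mesh size, the degree and the penalty.
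\end{abstract}

\section{Introduction}
\label{sec:intro}

Vertex patch Schwarz methods are the standard route to solvers for high order finite elements whose convergence does not depend on the polynomial degree $p$. For coercive second order problems, this independence was proved by Pavarino \cite{Pav} for tensor product elements and by Sch\"oberl, Melenk, Pechstein and Zaglmayr \cite{SMPZ} for triangles and tetrahedra. See \cite{FW} for arbitrary dimension, and \cite{LZ1,LZ2} for recent work on variable degrees and interior penalty methods. The proofs split a finite element function into local pieces of the same degree and of comparable total energy.

Much less is known when the energy contains a large multiple $\lambda$ of a constraint. The main example is the term $\lambda\|\dive u\|^2$, which appears in nearly incompressible elasticity and in the iterated penalty method for Stokes flow. The local pieces must then respect the constraint \cite{LWXZ,Sch}. At fixed degree, robust methods are available on triangles \cite{LWC} and on Alfeld splits of tetrahedra \cite{FMSW}, and Farrell, Mitchell and Scott \cite{FMS} give numerical evidence of robustness on Freudenthal meshes. The closest degree-uniform result is due to Ainsworth and Parker \cite{APprec}. It concerns planar elasticity and bounds the condition number by $C(1+\beta_X^{-2})$, where $\beta_X$ is the inf-sup constant of the Scott--Vogelius pair.

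An argument based on $\beta_X$ cannot give a uniform bound on general tetrahedral meshes, since $\beta_X$ degenerates near singular vertices and edges. Even on Freudenthal meshes, lower bounds for $\beta_X$ at a fixed degree take considerable work \cite{DMYZ,LL,Zhang}. Our first result is \emph{a preconditioner for three-dimensional elasticity whose condition number depends only on shape regularity and on Korn's constant}. The bound is independent of $h$, $p$ and $\beta_X$, and of the value of $\lambda$ on each element.

The starting point is the idea behind the Statically Condensed Iterated Penalty (SCIP) method of Ainsworth and Parker \cite{SCIP}. There, local Stokes problems remove the part of the divergence that interior functions can produce, so that the penalty acts only on a boundary problem. On a tetrahedron, the divergence that survives is determined by its mean and its values on the edges. We use this fact to construct a decomposition: \emph{the local pieces need only have the right divergence on edges and the right fluxes}. The first requirement can be met by weighting Bernstein coefficients and adding explicit edge corrections. The weights are constant near each vertex, so the algebraic constraints at vertices never have to be identified. The divergence left to the element interiors turns out to be bounded in $H^1$, which allows us to remove it uniformly in $p$.

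Smoothness across element boundaries is a second constraint that is commonly imposed by iterated penalties, for want of a convenient basis \cite{ALW}. Local bases for $C^r$ splines of sufficiently high fixed degree go back to \cite{ASS}, and a preconditioner with polylogarithmic growth in $p$ is known for $C^1$ elements on triangles \cite{APH2}. Our second result is \emph{a degree-uniform preconditioner for $C^r$ splines, for every $r$ and in every dimension}. We are not aware of an earlier degree-uniform bound for either problem on general tetrahedral meshes.

Section~\ref{sec:prelims} describes the two problems and Section~\ref{sec:asm} states the results. Section~\ref{sec:polar} contains an estimate for polar forms, which is applied to the divergence in Section~\ref{sec:div} and to splines in Section~\ref{sec:spline}. Two lemmas on a single tetrahedron are proved in Appendix~\ref{sec:app}.

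\section{Mathematical Preliminaries}
\label{sec:prelims}

Let $\TT$ be a conforming, shape-regular simplicial mesh of a bounded, connected Lipschitz polytope $\Omega\subset\mathbb R^d$, $d\ge2$. Quasi-uniformity is not assumed. The vertices $a_i$ are identified with their indices $i$, and a subsimplex is identified with its set of vertices. The hat function of $i$ is $\xi_i$, and its support is the patch $\omega_i$. Thus $(\xi_i)_{i\in K}$ are the barycentric coordinates on $K\in\TT$. Each facet $F$ has a fixed unit normal $n_F$.

We write $\|\cdot\|_\omega$, $|\cdot|_{s,\omega}$ and $\|\cdot\|_{s,\omega}$ for the $L^2$ norm and the $H^s$ seminorm and norm, omitting $\omega$ when it is clear. With $h_K$ the diameter of $K$, set
\[
\tn{v}_{s,\omega}^2:=\sum_{K\subseteq\omega}\sum_{j=0}^s h_K^{2(j-s)}|v|_{j,K}^2 .
\]
The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on shape regularity, on $d$, and on the smoothness index $r$ below. For a space $V$ of functions, $V(\omega_i)$ is the subspace of functions supported in $\omega_i$. We use Markov's inequality $h_K|f|_{1,K}\lesssim n^2\|f\|_K$, $f\in\PP_n(K)$, without further reference.

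\subsection{Nearly Incompressible Elasticity}

Let $d=3$, let $\Gamma_D$ be a nonempty union of closed boundary faces, and define
\[
X_D:=\{v\in C(\bar\Omega)^3: v|_K\in\PP_p(K)^3\ \ \forall K\in\TT,\ \ v|_{\Gamma_D}=0\}.
\]
Given arbitrary numbers $\lambda_K\ge0$, we consider the form
\begin{equation}\label{eq:a}
a_\lambda(u,v):=(\varepsilon(u),\varepsilon(v))+\sum_{K\in\TT}\lambda_K(\dive u,\dive v)_K ,
\end{equation}
where $\varepsilon$ is the symmetric gradient. Korn's constant $C_\Omega\ge1$ satisfies $|v|_1^2\le C_\Omega\|\varepsilon(v)\|^2$ for all $v\in H^1(\Omega)^3$ that vanish on $\Gamma_D$.

Let $X_I(K):=(\PP_p(K)\cap H^1_0(K))^3$ and $X_I:=\bigoplus_K X_I(K)$. Let $Q_0(K)$ consist of the members of $\PP_{p-1}(K)$ that vanish on all edges of $K$. By \cite[Theorem 4.2]{Neilan},
\begin{equation}\label{eq:neilan}
\dive X_I(K)=\Big\{g\in Q_0(K):\int_Kg=0\Big\}.
\end{equation}

\subsection{Smooth Splines}

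Let $d\ge2$, $r\ge0$ and $-1\le s\le r$. With the convention $H^0_0=L^2$, define
\[
Y:=\{v\in H^{s+1}_0(\Omega): v|_K\in\PP_p(K)\ \ \forall K\in\TT\}.
\]
Given arbitrary numbers $\lambda_F\ge1$, we consider the form
\begin{equation}\label{eq:b}
b_\lambda(u,v):=\sum_K(\nabla^{r+1}u,\nabla^{r+1}v)_K
+\sum_F\lambda_F\sum_{j=0}^r\frac{p^{4(r-j)}}{h_F^{2(r-j)+1}}\big([\partial_n^ju],[\partial_n^jv]\big)_F .
\end{equation}
Here $[\cdot]$ is the jump on an interior facet and the trace on a boundary facet. If $s=r$, the penalty vanishes and \eqref{eq:b} is the Galerkin form of $(-\Delta)^{r+1}$ on the full space of clamped $C^r$ splines. If $s<r$, it is the form inverted in an iterated penalty method for that problem. Taking $\lambda_F$ proportional to $p^2$ gives the usual weights of $hp$ interior penalty methods.

\section{Vertex Patch Preconditioners}
\label{sec:asm}

Let $A$ be the operator of a symmetric positive definite form $c(\cdot,\cdot)$ on $V=V_C+\sum_iV_i$. The additive Schwarz preconditioner maps a residual $\ell\in V'$ to $M^{-1}\ell:=z_C+\sum_iz_i$, where
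\[
z_C\in V_C:\quad c(z_C,v)=\ell(v)\ \ \forall v\in V_C,
\qquad
z_i\in V_i:\quad c(z_i,v)=\ell(v)\ \ \forall v\in V_i .
\]

\begin{theorem}\label{thm:elast}
Let $d=3$. There is a space $X_C$ of continuous fields of piecewise degree six, independent of $p$ and $\{\lambda_K\}$ and spanned by at most three local functions per vertex and one per face, with the following property. For every $p\ge6$, the preconditioner for \eqref{eq:a} based on $X_D=X_C+\sum_iX_D(\omega_i)$ satisfies
\[
\cond(M^{-1}A)\lesssim C_\Omega .
\]
\end{theorem}

The interior unknowns may also be eliminated first. Standard static condensation works on $\mathbb HX_D$, where $\mathbb Hv$ minimizes $a_\lambda(\cdot,\cdot)$ over $v+X_I$. The SCIP method works on $\mathbb SX_D$. Here the Stokes extension $\mathbb Sv$ of \cite{SCIP} minimizes $\|\varepsilon(\cdot)\|$ among the fields in $v+X_I$ whose divergence is orthogonal to $\dive X_I$.

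\begin{corollary}\label{cor:scip}
Let $p\ge6$. The preconditioner for \eqref{eq:a} on $\mathbb HX_D=\mathbb HX_C+\sum_i\mathbb HX_D(\omega_i)$ has condition number $\lesssim C_\Omega$. The same holds with $\mathbb S$ in place of $\mathbb H$ if $\lambda_K\ge p^4$ for all $K$.
\end{corollary}

\begin{theorem}\label{thm:spline}
Let $d\ge2$ and $r\ge0$. There is a space $Y_C$ of $C^r$ splines of degree $2^dr+1$, independent of $p$, $s$ and $\{\lambda_F\}$ and spanned by $\dim\PP_r$ local functions per interior vertex, with the following property. For every $p\ge2^dr+1$ and $-1\le s\le r$, the preconditioner for \eqref{eq:b} based on $Y=Y_C+\sum_iY(\omega_i)$ satisfies
\[
\cond(M^{-1}A)\lesssim1 .
\]
\end{theorem}

These results assume a uniform degree and exact subspace solves. We do not claim that the lower bounds on $p$ are sharp.

In every case, at most $d+3$ subspaces contribute to any one element or facet term of the form, so the largest eigenvalue of $M^{-1}A$ is at most $d+3$. By the standard theory \cite[Chapter 2]{TW}, $\cond(M^{-1}A)\le(d+3)C_0$ provided that each $u\in V$ has a decomposition
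\begin{equation}\label{eq:stable}
u=u_C+\sum_iu_i,\qquad c(u_C,u_C)+\sum_ic(u_i,u_i)\le C_0\,c(u,u).
\end{equation}
The rest of the paper constructs these decompositions.

\section{Polar Forms}
\label{sec:polar}

Multiplying by a partition of unity raises the polynomial degree. Polar forms \cite{Ram} provide a substitute that does not. On a simplex $K$, let $B_\alpha:=(|\alpha|!/\alpha!)\,\xi^\alpha$ be the Bernstein polynomials, and regard $f=\sum_{|\alpha|=n}f_\alpha B_\alpha\in\PP_n(K)$ as a homogeneous form of degree $n$ in $\xi$. For $|\mu|\le n$, define
\[
f^{[\mu]}:=\frac{(n-|\mu|)!}{n!}\,\partial_\xi^\mu f=\sum_{|\beta|=n-|\mu|}f_{\beta+\mu}B_\beta ,
\]
and set $f^{[\mu]}:=0$ for $|\mu|>n$. The definition refers to the nominal degree $n$, which is lowered by one on differentiation. With $e_j$ the unit multi-indices, direct calculation gives
\begin{gather}
B_\mu f^{[\mu]}=\sum_{|\alpha|=n}\binom{\alpha}{\mu}\binom{n}{|\mu|}^{-1}f_\alpha B_\alpha,
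\qquad \sum_{|\mu|=m}B_\mu f^{[\mu]}=f\quad(m\le n),\label{eq:p1}\\
\nabla f^{[\mu]}=\frac{n-|\mu|}{n}(\nabla f)^{[\mu]},
\qquad(\nabla f)^{[\mu]}=n\sum_jf^{[\mu+e_j]}\nabla\xi_j,\label{eq:p2}\\
f^{[\mu+e_j]}=f^{[\mu]}+\frac1n(a_j-x)\cdot(\nabla f)^{[\mu]}\qquad(|\mu|<n),\label{eq:p3}\\
(\xi_jf)^{[\mu]}=\frac{n+1-|\mu|}{n+1}\,\xi_jf^{[\mu]}\qquad\text{if }\mu_j=0.\label{eq:p4}
\end{gather}

\begin{lemma}\label{lem:polar}
Let $\mu,\nu$ be multi-indices with $\mu\le2\nu$ componentwise, and let $k\ge0$ be an integer. Then
\[
\tn{\xi^\nu f^{[\mu]}}_{k,K}\le C\tn{f}_{k,K}\qquad\forall f\in\PP_n(K),
\]
where $C$ depends on $\mu,\nu,k$, the dimension and shape regularity, but not on $n$.
\end{lemma}

\begin{proof}
We may take $K$ to be the reference simplex. Let $w=t^a(1-t)^b$ with $a,b\ge0$, and let $g\in\PP_n(0,1)$. Expansion in Jacobi polynomials gives the first of the inequalities
\[
\int_0^1t(1-t)|g'|^2w\le n(n+a+b+1)\int_0^1g^2w,
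\qquad
\int_0^1g^2w\le C(n+1)^2\int_0^1(1-t)g^2w .
\]
The second follows from the first, the Cauchy--Schwarz inequality, and the identity $(b+1)\int tg^2w=(a+1)\int(1-t)g^2w+2\int t(1-t)gg'w$.

Apply these inequalities on the rays from $a_j$, with $t=1-\xi_j$ and $(a_j-x)\cdot\nabla=-t\partial_t$. For any exponents $\nu\ge0$ and $g\in\PP_n(K)$, we obtain
\begin{equation}\label{eq:BS}
\|\xi^{\nu+e_j/2}(a_j-x)\cdot\nabla g\|\le Cn\|\xi^\nu g\|,
\qquad
\|\xi^\nu g\|\le C(n+1)\|\xi^{\nu+e_j/2}g\|.
\end{equation}

We claim that if $2\nu$ and $\beta$ are multi-indices with $\mu\le2(\nu+\beta)$, then
\begin{equation}\label{eq:claim}
\|\xi^\nu f^{[\mu]}\|\le C\|f\|_{|\beta|}.
\end{equation}
This is clear for $\mu=0$, and we use induction on $|\mu|\le n$. Choose $j$ with $\mu_j\ge1$ and put $\mu':=\mu-e_j$. If $\beta_j=0$, then $\nu_j\ge1/2$, and \eqref{eq:p2}, \eqref{eq:p3} and the first bound in \eqref{eq:BS} give
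\[
\|\xi^\nu f^{[\mu]}\|\le C\|\xi^{\nu-e_j/2}f^{[\mu']}\|.
\]
If $\beta_j\ge1$, then \eqref{eq:p3} and the second bound give
\[
\|\xi^\nu f^{[\mu]}\|\le\|\xi^\nu f^{[\mu']}\|+C\|\xi^{\nu+e_j/2}(\nabla f)^{[\mu']}\|.
\]
The induction hypothesis applies to every term on the right, with $\beta-e_j$ in place of $\beta$ for the last one. This proves \eqref{eq:claim}.

Finally, by Leibniz' rule and \eqref{eq:p2}, a derivative of order $l\le k$ of $\xi^\nu f^{[\mu]}$ is a bounded combination of terms $\xi^{\nu-\beta}(\nabla^{l-|\beta|}f)^{[\mu]}$ with $\beta\le\nu$. Each is controlled by \eqref{eq:claim}.
\end{proof}

\section{Localizing the Divergence Constraint}
\label{sec:div}

Throughout this section, $d=3$ and $p\ge6$. We write $Q_0:=\prod_KQ_0(K)$.

\subsection{The Interior Spaces}

Let $b_K$ be the multiple of $\prod_{i\in K}\xi_i$ with $\int_Kb_K=1$. We need the following quantitative form of \eqref{eq:neilan}, in which the data are measured in $H^1$.

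\begin{lemma}\label{lem:interior}
There is a linear map $R:Q_0\to X_I$, acting element by element, such that
\[
\dive Rg=g-\Big(\int_Kg\Big)b_K\ \text{ on }K,
\qquad \tn{Rg}_{1,K}\lesssim h_K\tn{g}_{1,K}\qquad\forall K\in\TT .
\]
\end{lemma}

We also need a lifting of normal derivatives, of the type introduced by Mu\~noz-Sola \cite{MS}; see \cite{PS} for a general theory.

\begin{lemma}\label{lem:lift}
Let $K$ have vertices $0,1,2,3$ and let $w=\xi_1^{n_1}\xi_2^{n_2}$ with $n_1,n_2\in\{0,1,2\}$. Suppose that $G\in\PP_n(K)$ vanishes on $\{\xi_j=0\}$ whenever $n_j>0$, and that its trace on $\{\xi_3=0\}$ is divisible by $w$. Then there is $\psi\in\PP_{n+1}(K)$, depending linearly on $G$ and divisible by $\xi_3w$, such that
\[
\psi/\xi_3=G\ \text{ on }\{\xi_3=0\},\qquad h_K\tn{\psi}_{2,K}\lesssim\tn{G}_{1,K}.
\]
\end{lemma}

Both lemmas are proved in Appendix~\ref{sec:app}.

\subsection{The Element Boundaries}

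By Lemma~\ref{lem:interior}, an error in the divergence is harmless if it vanishes on the edges, has mean zero and is bounded in $H^1$. The next result takes care of the first and last requirements.

\begin{lemma}\label{lem:skeleton}
There are linear maps $L_i:X_D\to X_D(\omega_i)$, and linear maps $D_i$ acting element by element on piecewise polynomials of degree $p-1$, with the following properties. The field $L_iu$ vanishes on every face not containing $i$, and $D_iq$ vanishes outside $\omega_i$. Moreover,
\[
\sum_iL_i=I,\qquad\sum_iD_i=I,\qquad\|D_iq\|_K\lesssim\|q\|_K,
\]
and the function $g_i:=\dive L_iu-D_i\dive u$ satisfies
\begin{equation}\label{eq:skeleton}
g_i\in Q_0,\qquad\tn{L_iu}_{1,K}+h_K\tn{g_i}_{1,K}\lesssim\tn{u}_{1,\omega_i}\qquad\forall K\subseteq\omega_i .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: Weighting the coefficients.} For a multi-index $\mu\ne0$, let $\kappa_i(\mu):=1/m$ if $\mu_i$ is one of exactly $m$ maximal entries of $\mu$, and $\kappa_i(\mu):=0$ otherwise. Then $\sum_i\kappa_i=1$. With $q:=\dive u$, define on each element
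\[
u_i^0:=\sum_{|\mu|=5}\kappa_i(\mu)B_\mu u^{[\mu]},\qquad
D_iq:=\frac{p-5}{p}\sum_{|\mu|=5}\kappa_i(\mu)B_\mu q^{[\mu]}+\frac5p\sum_{|\nu|=4}\kappa_i(\nu)B_\nu q^{[\nu]} .
\]
By \eqref{eq:p1}, $u_i^0$ is obtained by multiplying each Bernstein coefficient $u_\alpha$ by a factor that does not depend on the element and is zero if $\alpha_i=0$. Hence $u_i^0\in X_D(\omega_i)$, and it vanishes on faces not containing $i$. Also $\sum_iu_i^0=u$ and $\sum_iD_i=I$. Lemma~\ref{lem:polar} gives $\tn{u_i^0}_{1,K}\lesssim\tn u_{1,K}$ and $\|D_iq\|_K\lesssim\|q\|_K$.

\emph{Step 2: The residual.} For $|\mu|=5$ we have $\nabla B_\mu=5\sum_jB_{\mu-e_j}\nabla\xi_j$. Together with \eqref{eq:p2}, this gives
\begin{equation}\label{eq:rho}
\rho_i:=\dive u_i^0-D_iq=5\sum_{|\nu|=4}\sum_{j\in K}\big(\kappa_i(\nu+e_j)-\kappa_i(\nu)\big)B_\nu\,u^{[\nu+e_j]}\cdot\nabla\xi_j .
\end{equation}
If $\nu_j=0$, then $\nu$ has at most three nonzero entries, so its largest entry is at least $2$ and $\kappa_i(\nu+e_j)=\kappa_i(\nu)$. Every nonzero term therefore has $\nu+e_j\le2\nu$, and Lemma~\ref{lem:polar} yields
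\[
h_K\tn{\rho_i}_{1,K}\lesssim\tn u_{1,K}.
\]

On an edge, only the indices $\nu$ supported on that edge contribute to \eqref{eq:rho}. If $\nu$ has an entry $\ge3$, then again $\kappa_i(\nu+e_j)=\kappa_i(\nu)$. This leaves only the index with two entries equal to $2$. It follows that $\rho_i$ vanishes on the edges not containing $i$, while on the edge $ij$ of any element,
\begin{equation}\label{eq:edge}
\rho_i=w_{ij}\cdot\nabla\xi_i-w_{ji}\cdot\nabla\xi_j,
\qquad w_{ij}:=15\,\xi_i^2\xi_j^2\,u^{[3e_i+2e_j]} .
\end{equation}
The field $w_{ij}$ has degree $p-1$, and $\tn{w_{ij}}_{1,K}\lesssim\tn u_{1,K}$ by Lemma~\ref{lem:polar}. Its restriction to the edge $ij$ depends only on the restriction of $u$ to that edge. It is therefore single-valued, and it is zero if the edge lies in $\Gamma_D$.

\emph{Step 3: Edge corrections.} Set $z_{ij}:=0$ if the edge $ij$ lies in $\Gamma_D$. Otherwise, for each face $F=ijk$ containing the edge, fix an element $K_F\supset F$. Apply Lemma~\ref{lem:lift} on $K_F$ to the components of $w_{ij}$, with weight $\xi_i^2\xi_j^2$ and with $\xi_k$ in the role of $\xi_3$. This gives $\zeta_k\in\PP_p(K_F)^3$ divisible by $\xi_i^2\xi_j^2\xi_k$.

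If a second element contains $F$, define $\zeta_k$ there by composition with the affine map onto $K_F$ that fixes $F$. Extend $\zeta_k$ by zero elsewhere. Then $\zeta_k\in X_D$. On the elements containing $F$, its gradient vanishes on all edges other than $ij$, and equals $w_{ij}\otimes\nabla\xi_k$ on $ij$.

Let $\pi(x)=a_j+t(x)(a_i-a_j)$ be the orthogonal projection onto the line through the edge. Define the affine matrix field $E$ by
\[
E(x)c:=t(x)c-\tfrac12(\nabla t\cdot c)\,(x-\pi(x)),\qquad c\in\mathbb R^3 .
\]
Then $E(a_i)=I$, $E(a_j)=0$ and $|E(a_k)|\lesssim1$. Since $\dive(x-\pi(x))=2$, the field $E(\cdot)c$ is divergence free. On an element $ijkl$, this means
\[
c\cdot\nabla\xi_i+E(a_k)c\cdot\nabla\xi_k+E(a_l)c\cdot\nabla\xi_l=0 .
\]
Consequently, the divergence of $z_{ij}:=-\sum_kE(a_k)\zeta_k$ equals $w_{ij}\cdot\nabla\xi_i$ on the edge $ij$ and vanishes on all other edges. Moreover, $h_K\tn{z_{ij}}_{2,K}\lesssim\tn u_{1,\omega_i\cap\omega_j}$. Now put
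\[
L_iu:=u_i^0-\sum_j(z_{ij}-z_{ji}),
\]
summing over the neighbors of $i$. The corrections cancel in $\sum_iL_iu$, and \eqref{eq:skeleton} follows from \eqref{eq:edge} and the bounds above.
\end{proof}

The geometry enters this proof only through the bounded matrices $E(a_k)$. This is why singular and nearly singular configurations have no effect.

It remains to control the mean values. For a face $F=ijk$ not contained in $\Gamma_D$, let $\phi_F\in X_D$ be the multiple of $(\xi_i\xi_j\xi_k)^2n_F$ with $\int_F\phi_F\cdot n_F=1$, and set
\[
\Phi v:=\sum_{F\not\subseteq\Gamma_D}\Big(\int_Fv\cdot n_F\Big)\phi_F .
\]
The gradient of $\phi_F$ vanishes on every edge. By the trace theorem and scaling,
\begin{equation}\label{eq:Phi}
\dive\Phi v\in Q_0,\qquad h_K\tn{\Phi v}_{2,K}\lesssim\tn v_{1,K}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $v\in X_D$ have zero flux through every face. Then $v=\sum_iv_i$ with $v_i\in X_D(\omega_i)$ and
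\[
|v_i|_1\lesssim\tn v_{1,\omega_i},\qquad\|\dive v_i\|_K\lesssim\|\dive v\|_K\quad\forall K\in\TT .
\]
\end{lemma}

\begin{proof}
Let $q:=\dive v$ and define
\[
y_i:=(I-\Phi)L_iv,\qquad\tilde g_i:=\dive y_i-D_iq,\qquad v_i:=y_i-R\tilde g_i .
\]
Only faces containing $i$ contribute to $\Phi L_iv$, so all three functions are supported in $\omega_i$. By \eqref{eq:skeleton} and \eqref{eq:Phi}, $\tilde g_i\in Q_0$ and $\tn{y_i}_{1,K}+h_K\tn{\tilde g_i}_{1,K}\lesssim\tn v_{1,\omega_i}$. Lemma~\ref{lem:interior} then gives the first estimate.

Since $\Phi v=0$, we have $\sum_iy_i=v$ and $\sum_i\tilde g_i=0$, whence $\sum_iv_i=v$. Finally, $y_i$ has zero flux through every face, so $\int_K\tilde g_i=-\int_KD_iq$. Therefore
\[
\dive v_i=D_iq-\Big(\int_KD_iq\Big)b_K\quad\text{on }K,
\]
which gives the second estimate.
\end{proof}

\subsection{The Coarse Space and Proof of Theorem~\ref{thm:elast}}

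Let $L_i^0$ and $R^0$ denote $L_i$ and $R$ for the degree six. If $a_i\notin\Gamma_D$, then no edge or face containing $i$ lies in $\Gamma_D$. The construction in Lemma~\ref{lem:skeleton} then applies to a constant vector $c$ and gives $L_i^0c\in X_D(\omega_i)$, whose divergence vanishes on all edges. Define
\[
X_C:=(I-R^0\dive)\,\spann\{L_i^0c,\ \phi_F:\ a_i\notin\Gamma_D,\ c\in\mathbb R^3,\ F\not\subseteq\Gamma_D\}.
\]
The unknowns of this space mirror those of the Bernardi--Raugel element \cite{BR}.

\begin{proof}[Proof of Theorem~\ref{thm:elast}]
Given $u\in X_D$, let $c_i$ be its mean over $\omega_i$, and set
\[
w_0:=\sum_{a_i\notin\Gamma_D}L_i^0c_i,\qquad w:=w_0+\Phi(u-w_0),\qquad u_C:=w-R^0\dive w\in X_C .
\]
Then $v:=u-u_C$ has zero flux through every face, and $\dive u_C=(\int_K\dive u)\,b_K$ on $K$. Hence
\begin{equation}\label{eq:cdiv}
\|\dive u_C\|_K+\|\dive v\|_K\lesssim\|\dive u\|_K .
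\end{equation}

Let $\omega_K:=\bigcup_{i\in K}\omega_i$. The linear map $u\mapsto u_C|_K$ is defined on $H^1(\omega_K)^3$ and satisfies $\tn{u_C}_{1,K}\lesssim\tn u_{1,\omega_K}$. If no vertex of $K$ lies in $\Gamma_D$, the map reproduces constants, and we apply Poincar\'e's inequality on $\omega_K$. Otherwise $u$ vanishes on a face of $\omega_K$, and we apply Friedrichs' inequality. In both cases,
\begin{equation}\label{eq:capprox}
\tn v_{1,K}\lesssim|u|_{1,\omega_K}.
\end{equation}

Decompose $v=\sum_iv_i$ by Lemma~\ref{lem:local}. By \eqref{eq:cdiv}, \eqref{eq:capprox} and the finite overlap of the patches,
\[
|u_C|_1^2+\sum_i|v_i|_1^2\lesssim|u|_1^2,\qquad
\|\dive u_C\|_K^2+\sum_i\|\dive v_i\|_K^2\lesssim\|\dive u\|_K^2\quad\forall K\in\TT .
\]
Multiply the second estimate by $\lambda_K$ and sum over $K$. Korn's inequality then gives \eqref{eq:stable} with $C_0\lesssim C_\Omega$.
\end{proof}

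The decomposition does not depend on $\{\lambda_K\}$, and all its components are divergence free if $u$ is. The same bound therefore holds for the Scott--Vogelius discretization of Stokes flow, posed on the divergence free subspaces.

\begin{proof}[Proof of Corollary~\ref{cor:scip}]
Both $\mathbb H$ and $\mathbb S$ are linear projections that act element by element, so they map $X_D(\omega_i)$ into itself. We apply them to the decomposition above, and it suffices to bound their norms in the $a_\lambda$ energy. The norm of $\mathbb H$ is at most one.

Let $\Pi_I$ be the $L^2$ projection onto $\dive X_I$. Then $\dive\mathbb Sv=(I-\Pi_I)\dive v$, so $\|\dive\mathbb Sv\|_K\le\|\dive v\|_K$. The field $v-R\Pi_I\dive v$ competes in the definition of $\mathbb Sv$. Lemma~\ref{lem:interior} and Markov's inequality thus give
\[
\|\varepsilon(\mathbb Sv)\|^2\lesssim\|\varepsilon(v)\|^2+p^4\|\dive v\|^2\le a_\lambda(v,v). \qedhere
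\]
\end{proof}

\section{Localizing the Smoothness Constraints}
\label{sec:spline}

We first construct operators of one fixed degree $m$ that match across facets. Polar forms then carry them to every degree $p\ge m$.

\subsection{Operators of Fixed Degree}

Let $\gamma\in\{2,3\}$ and set
\[
m:=\gamma^dr+1,\qquad r_k:=\gamma^{d-1-k}r\quad(-1\le k\le d-1),\qquad r_d:=0 .
\]
The proof below uses the partition of multi-indices that underlies the $C^r$ elements of Hu, Lin and Wu \cite{HLW}; see also \cite{ASS,CH}. What we need in addition is property (iii).

\begin{lemma}\label{lem:fixed}
There are linear maps $\Pi_{i,K}:\PP_m\to\PP_m$, $i\in K\in\TT$, with the following properties.
\begin{itemize}
\item[(i)] $\sum_{i\in K}\Pi_{i,K}=I$.
\item[(ii)] If $K$ and $K'$ share a facet $F\ni i$, and $o$ is the vertex of $K$ opposite $F$, then $(\Pi_{i,K}-\Pi_{i,K'})f$ is divisible by $\xi_o^{r+1}$ for all $f\in\PP_m$.
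\item[(iii)] $\Pi_{i,K}\xi^\mu$ is a combination, with coefficients $\lesssim1$, of monomials $\xi^\nu$ such that $\nu_i\ge r+1$ and $\nu_j\ge\min(\mu_j,r+1)$ for all $j$. If $\gamma=3$, then also $\mu\le2\nu$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: A partition of the indices.} For a nonempty subsimplex $\sigma\subseteq K$, write $r_\sigma:=r_{\dim\sigma}$ and $t_\sigma(\mu):=\sum_{j\notin\sigma}\mu_j$. Let
\[
\Lambda_\sigma:=\{|\mu|=m:\ t_\sigma(\mu)\le r_\sigma,\ \ t_\tau(\mu)>r_\tau\text{ for all nonempty }\tau\subsetneq\sigma\}.
\]
We claim that
\begin{equation}\label{eq:lattice}
\mu\in\Lambda_\sigma\ \text{ and }\ t_\tau(\mu)\le r_\tau\quad\Longrightarrow\quad\tau\supseteq\sigma .
\end{equation}
Otherwise $\sigma\cap\tau$ is a proper subset of both $\sigma$ and $\tau$, of dimension $k\ge-1$, and
\[
t_{\sigma\cap\tau}(\mu)\le r_\sigma+r_\tau\le2r_{k+1}\le r_k .
\]
For $k\ge0$ this contradicts $\mu\in\Lambda_\sigma$, and for $k=-1$ it contradicts $|\mu|=m$.

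The sets $\Lambda_\sigma$ therefore partition the indices, and $\PP_m=\bigoplus_\sigma W_\sigma$ with $W_\sigma:=\spann\{\xi^\mu:\mu\in\Lambda_\sigma\}$. Since $t_{\sigma\setminus j}(\mu)=\mu_j+t_\sigma(\mu)$, we also have, with $k=\dim\sigma$,
\begin{equation}\label{eq:large}
\mu_j\ge r_{k-1}+1-r_k\ge r+1\qquad\forall\mu\in\Lambda_\sigma,\ j\in\sigma .
\end{equation}

\emph{Step 2: Degrees of freedom.} For $j\in\sigma$, let $\ell_j$ be $\xi_j$ composed with the orthogonal projection onto the affine hull of $\sigma$. Then $\ell_j-\xi_j$ is a bounded combination of the $\xi_l$, $l\notin\sigma$. The monomials $\prod_{j\in\sigma}\ell_j^{\mu_j}\prod_{l\notin\sigma}\xi_l^{\mu_l}$, $|\mu|=m$, form a basis of $\PP_m$. The change between this basis and $\{\xi^\mu\}$, in either direction, only \emph{shifts} indices. By this we mean that it moves units from entries in $\sigma$ to entries outside $\sigma$. A shift does not decrease $t_\tau$ for any $\tau\subseteq\sigma$.

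Let $N_\sigma$ be the projection that keeps the new monomials with $\mu\in\Lambda_\sigma$. Membership of $\Lambda_\sigma$ depends only on $(\mu_j)_{j\in\sigma}$, and the $\xi_l$, $l\notin\sigma$, span the affine functions that vanish on $\sigma$. Hence \emph{$N_\sigma$ does not depend on the element $K\supseteq\sigma$}.

Let $T_\sigma$ delete the monomials $\xi^\nu$ with $t_\sigma(\nu)>r_\sigma$, and put $S_\sigma:=T_\sigma N_\sigma$. A shift of an index in $\Lambda_\sigma$ either stays in $\Lambda_\sigma$ or has $t_\sigma>r_\sigma$. It follows that $S_\sigma$ is a projection onto $W_\sigma$ and that $N_\sigma S_\sigma=N_\sigma$. By \eqref{eq:lattice}, $N_\tau W_\sigma=0$ unless $\tau\supseteq\sigma$. The components $f_\sigma\in W_\sigma$ of $f\in\PP_m$ therefore satisfy
\begin{equation}\label{eq:rec}
f_\tau=T_\tau N_\tau f-\sum_{\sigma\subsetneq\tau}S_\tau f_\sigma .
\end{equation}
In particular, $f=0$ if $N_\tau f=0$ for all $\tau\subseteq K$.

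Suppose only that $N_\tau f=0$ for all $\tau$ contained in the facet opposite $o$. We claim that $f$ is divisible by $\xi_o^{r+1}$. For $\tau\ni o$, the component $f_\tau$ is divisible by $\xi_o^{r+1}$ thanks to \eqref{eq:large}. For $\tau\not\ni o$, it vanishes by induction in \eqref{eq:rec}.

\emph{Step 3: The operators.} Summing over all chains in $K$ that start at $\sigma$, define
\[
\Pi_{\sigma,K}:=\sum_{\sigma=\tau_0\subsetneq\dots\subsetneq\tau_l}(-1)^lS_{\tau_l}\cdots S_{\tau_0},
\qquad
\Pi_{i,K}:=\sum_{\sigma\ni i}\frac{\Pi_{\sigma,K}}{\dim\sigma+1}.
\]
By Step 2, $N_\tau\Pi_{\sigma,K}=\delta_{\tau\sigma}N_\sigma$. This gives (i). It also shows that $N_\tau(\Pi_{i,K}-\Pi_{i,K'})=0$ for all $\tau\subseteq F$, which gives (ii).

For (iii), note that a factor $S_\tau$ lowers only entries in $\tau$, by at most $r_\tau$, and leaves them subject to \eqref{eq:large}. Thus $\nu_i\ge r+1$, and every entry that is ever lowered ends at a value $\ge r+1$.

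Now let $\gamma=3$, and suppose that entry $j$ is first lowered by a factor of dimension $k<d$. After that factor, it exceeds $2r_k$ by \eqref{eq:large}. The later factors lower it by at most $\sum_{l>k}r_l\le r_k/2$. Hence $\mu_j-\nu_j\le3r_k/2\le\nu_j$.
\end{proof}

\subsection{Operators of Arbitrary Degree}

Take $\gamma=3$ if $p\ge3^dr+1$, and $\gamma=2$ for the finitely many remaining degrees $p\ge2^dr+1$. For $f\in\PP_p$, define
\[
P_{i,K}f:=\sum_{|\mu|=m}(\Pi_{i,K}B_\mu)\,f^{[\mu]}\in\PP_p .
\]
For a piecewise polynomial $v$, let $P_iv$ equal $P_{i,K}(v|_K)$ on each $K\ni i$, and zero elsewhere. Denote the penalty term of \eqref{eq:b} on a facet by
\[
J_F(v)^2:=\sum_{j=0}^rp^{4(r-j)}h_F^{2(j-r)-1}\|[\partial_n^jv]\|_F^2 .
\]

\begin{lemma}\label{lem:spline}
We have $\sum_iP_i=I$, and $P_i$ maps $Y$ into $Y(\omega_i)$. For every piecewise polynomial $v$ of degree $p$, every element $K$ and every facet $F$,
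\[
\tn{P_iv}_{r+1,K}\lesssim\tn v_{r+1,K},\qquad J_F(P_iv)\lesssim J_F(v).
\]
Moreover, $J_F(P_iv)=0$ if $i\notin F$.
\end{lemma}

\begin{proof}
The identity follows from Lemma~\ref{lem:fixed}(i) and \eqref{eq:p1}. The polynomial $P_{i,K}f$ is a bounded combination of terms $\xi^\nu f^{[\mu]}$, with $\mu,\nu$ as in Lemma~\ref{lem:fixed}(iii). The first estimate follows from Lemma~\ref{lem:polar} if $\gamma=3$, and from equivalence of norms if $\gamma=2$. Since $\nu_i\ge r+1$, we have $J_F(P_iv)=0$ for $i\notin F$.

Now let $i\in F\subset K$, let $o$ be the vertex of $K$ opposite $F$, and scale so that $h_F=1$. Let $f$ be the difference of the polynomials $v|_K$ and $v|_{K'}$ on the two sides of $F$, or $f:=v|_K$ on the boundary.

For $g\in\PP_p$, the polynomial $g_x(y):=\sum_{|\mu|=m}B_\mu(y)g^{[\mu]}(x)$ is the blossom of $g$ with $m$ arguments equal to $y$ and $p-m$ equal to $x$. It does not depend on the choice of barycentric coordinates. Since $P_{i,K}g(x)=(\Pi_{i,K}g_x)(x)$, Lemma~\ref{lem:fixed}(ii) shows that $(P_{i,K}-P_{i,K'})g$ vanishes to order $r+1$ on $F$. The jumps of $P_iv$ up to order $r$ are therefore the traces of the normal derivatives of $P_{i,K}f$.

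Write $f=\sum_l\xi_o^lf_l$, where $f_l$ is a form of degree $p-l$ in $(\xi_j)_{j\in F}$. On $F$, the derivative $\partial_n^jf$ equals $j!(\partial_n\xi_o)^jf_j$ plus a bounded combination of $\xi$-derivatives of order $j-l$ of the $f_l$, $l<j$. By \eqref{eq:p3} and Markov's inequality on $F$, each $\xi$-derivative costs a factor $\lesssim p^2$. This triangular structure gives
\begin{equation}\label{eq:jets}
\sum_{j=0}^rp^{-2j}\|\partial_n^jf\|_F\lesssim\sum_{l=0}^rp^{-2l}\|f_l\|_F\lesssim\sum_{j=0}^rp^{-2j}\|\partial_n^jf\|_F .
\end{equation}

Let $\mu',\nu'$ be $\mu,\nu$ with the entry $o$ removed. The contribution of $\xi_o^lf_l$ to $\xi^\nu f^{[\mu]}$ is zero if $l<\mu_o$. Otherwise it is
\[
c\,\xi_o^{\,l-\mu_o+\nu_o}\,\xi^{\nu'}f_l^{[\mu']},\qquad0\le c\le1 .
\]
By Lemma~\ref{lem:fixed}(iii), the exponent of $\xi_o$ is at least $\min(l,r+1)$. Furthermore, $\|\xi^{\nu'}f_l^{[\mu']}\|_F\lesssim\|f_l\|_F$, by Lemma~\ref{lem:polar} on $F$ if $\gamma=3$, and trivially if $\gamma=2$. Now \eqref{eq:jets} gives $J_F(P_iv)\lesssim J_F(v)$.

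The bound on the exponent also shows that $P_{i,K}$ preserves divisibility by $\xi_o^{s+1}$. Hence $P_iY\subseteq Y(\omega_i)$.
\end{proof}

\subsection{The Coarse Space and Proof of Theorem~\ref{thm:spline}}

Let $P_i^0$ denote $P_i$ for the degree $2^dr+1$, and define
\[
Y_C:=\spann\{P_i^0q:\ q\in\PP_r,\ a_i\notin\partial\Omega\}.
\]
Every facet containing an interior vertex is interior. Lemma~\ref{lem:spline} therefore shows that members of $Y_C$ have no jumps up to order $r$ on any facet, so that $Y_C\subset H^{r+1}_0(\Omega)$.

\begin{proof}[Proof of Theorem~\ref{thm:spline}]
Let $u\in Y$. By the Bramble--Hilbert lemma, there are $q_K\in\PP_r$ with $\tn{u-q_K}_{r+1,K}\lesssim|u|_{r+1,K}$. A member of $\PP_r$ is determined by its normal derivatives of orders $0,\dots,r$ on a facet. For $F=K\cap K'$, equivalence of norms and the trace theorem thus give
\begin{equation}\label{eq:chain}
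\tn{q_K-q_{K'}}_{r+1,K}\lesssim|u|_{r+1,K}+|u|_{r+1,K'}+J_F(u).
\end{equation}
On a boundary facet, the same holds with the terms involving $K'$ omitted.

For an interior vertex, let $q_i:=q_K$ for some $K\ni i$. For a boundary vertex, let $q_i:=0$. Set $u_C:=\sum_iP_i^0q_i\in Y_C$ and $v:=u-u_C$. On each element,
\[
v=(u-q_K)+\sum_{i\in K}P^0_{i,K}(q_K-q_i).
\]
We bound $q_K-q_i$ by applying \eqref{eq:chain} along a chain of adjacent elements in $\omega_i$. For a boundary vertex, the chain ends at a boundary facet. Since $\lambda_F\ge1$, summation gives $\tn v_{r+1,\Omega}^2\lesssim b_\lambda(u,u)$.

Moreover, $J_F(u_C)=0$ and $J_F(v)=J_F(u)$ for all $F$. By Lemma~\ref{lem:spline}, the decomposition $u=u_C+\sum_iP_iv$ satisfies \eqref{eq:stable} with $C_0\lesssim1$.
\end{proof}

\appendix
\section{Polynomial Liftings on a Tetrahedron}
\label{sec:app}

By an affine change of variables, with the Piola transform for vector fields, we may assume that $K$ is the reference tetrahedron. Thus $\xi_j=x_j$ for $j=1,2,3$ and $\xi_0=1-x_1-x_2-x_3$.

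\subsection{Proof of Lemma~\ref{lem:lift}}

Write $x=(x',x_3)$, let $T$ be the face $x_3=0$, and let $g:=G|_T$ and $\mathcal J:=\{j:n_j>0\}$. The trace of $G$ lies in $H^{1/2}(\partial K)$ and vanishes on $F_j=\{x_j=0\}$ for $j\in\mathcal J$. Since $\int_{F_j}|y-z|^{-3}\,dz\gtrsim1/y_j$ for $y\in T$, we have
\begin{equation}\label{eq:trace}
\|g\|_T^2+\int_T\!\int_T\frac{|g(y)-g(z)|^2}{|y-z|^3}\,dy\,dz+\sum_{j\in\mathcal J}\int_T\frac{g^2}{y_j}\,dy\lesssim\|G\|_1^2 .
\end{equation}

Fix a closed disc $\Delta$ in the interior of $T$ and a smooth function $\chi$ supported in $\Delta$ with $\int\chi=1$. Define
\[
\psi(x):=x_3\,w(x')\int_\Delta\chi(\eta)\,(g/w)(x'+x_3\eta)\,d\eta=\int_Tk(x,y)g(y)\,dy,
\]
where $k(x,y):=x_3^{-1}\chi((y-x')/x_3)\,w(x')/w(y)$. Since $g/w$ is a polynomial, $\psi$ has the stated algebraic properties.

The kernel is supported in $y\in\Delta_x:=x'+x_3\Delta\subset T$, where $y_j$ is comparable to $x_j+x_3$. Hence $|\nabla_x^lk|\lesssim x_3^{-1-l}$ for $l\le2$. The cases $l=0,1$ give $\|\psi\|_1\lesssim\|g\|_T$ by Young's inequality. Next, the function
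\[
\psi_*(x):=\int_Tk(x,y)\,dy=x_3\int_\Delta\chi(\eta)\prod_{j\in\mathcal J}\Big(\frac{x_j}{x_j+x_3\eta_j}\Big)^{n_j}d\eta
\]
satisfies $|\nabla^2\psi_*|\lesssim\sum_{j\in\mathcal J}(x_j+x_3)^{-1}$. With $\bar g$ the mean of $g$ over $\Delta_x$, we have $\nabla^2\psi(x)=\int\nabla_x^2k\,(g-\bar g)\,dy+\bar g\,\nabla^2\psi_*(x)$. Therefore
\[
|\nabla^2\psi(x)|^2\lesssim x_3^{-6}\int_{\Delta_x}\!\int_{\Delta_x}|g(y)-g(z)|^2\,dy\,dz
+x_3^{-2}\sum_{j\in\mathcal J}\int_{\Delta_x}\frac{g^2}{y_j^2}\,dy .
\]

Integrate over $x\in K$. For fixed $y$ and $x_3$, the admissible points $x'$ fill a set of area $\lesssim x_3^2$. In the first term $x_3\gtrsim|y-z|$, and in the second $x_3\lesssim y_j$. The result is thus bounded by the left side of \eqref{eq:trace}. \qed

\subsection{Boundary Conditions on Three Faces}

Let $I_jf$ be the antiderivative of $f$ in $x_j$ that vanishes on $x_j=0$. For example, $I_1f=x_1\int_0^1f(tx_1,x_2,x_3)\,dt$. The dilation in this formula has norm at most $t^{-1/2}$ on $L^2(K)$ and on $H^1(K)$, so each $I_j$ is bounded on $H^1(K)$.

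\begin{lemma}\label{lem:octant}
If $f\in\PP_n(K)$ vanishes on the edges of $K$, then there is $Z\in\PP_{n+1}(K)^3$, divisible by $x_1x_2x_3$, with $\dive Z=f$ and $\|Z\|_1\lesssim\|f\|_1$.
\end{lemma}

\begin{proof}
The polynomial $G:=I_1f$ vanishes on $x_1=0$. Since $f=0$ on the $x_3$-axis, the trace of $G$ on $x_2=0$ is divisible by $x_1^2$. Lemma~\ref{lem:lift} gives $\psi\in\PP_{n+2}$, divisible by $x_1^2x_2$, with $\partial_2\psi=G$ on $x_2=0$. The field
\[
U:=(G-\partial_2\psi,\ \partial_1\psi,\ 0)
\]
is then divisible by $x_1x_2$ and satisfies $\dive U=f$ and $\|U\|_1\lesssim\|f\|_1$.

On the $x_2$-axis, $\partial_1U_1=f-\partial_2U_2=0$. Hence the trace of $U_1$ on $x_3=0$ is divisible by $x_1^2x_2$. Likewise, the trace of $U_2$ is divisible by $x_1x_2^2$. Lemma~\ref{lem:lift} gives $\psi_1,\psi_2\in\PP_{n+2}$, divisible by $x_1^2x_2x_3$ and $x_1x_2^2x_3$ respectively, with $\partial_3\psi_j=U_j$ on $x_3=0$ and $\|\psi_j\|_2\lesssim\|f\|_1$. Take
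\[
Z:=U-(\partial_3\psi_1,\ \partial_3\psi_2,\ -\partial_1\psi_1-\partial_2\psi_2). \qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:interior}}

Let $n:=p-1$, and let $g\in Q_0(K)$ have mean zero. It suffices to find $v\in X_I(K)$ with $\dive v=g$ and $\|v\|_1\lesssim\|g\|_1$. Indeed, the solution of least norm depends linearly on $g$, and general data are first replaced by $g-(\int_Kg)b_K$. For $n<37$, the claim follows from \eqref{eq:neilan} by finite dimensionality. Let $n\ge37$ and $b:=\xi_0\xi_1\xi_2\xi_3$.

\emph{Step 1: Splitting among the vertices.} By \eqref{eq:p1}, $g=\sum_{|\mu|=37}B_\mu g^{[\mu]}$. Each such $\mu$ has an entry $\mu_j\ge10$, and then
\[
\binom\alpha\mu\binom n{37}^{-1}=\binom{\alpha_j}{10}\binom n{10}^{-1}\pi_{\mu,n}(\alpha/n),
\]
where $\pi_{\mu,n}$ is a polynomial of degree $27$ with coefficients bounded uniformly in $n$. Multiplying the Bernstein coefficients by $\alpha_l/n$ is the map $f\mapsto\xi_lf^{[e_l]}$. This map is bounded on $H^1$ by Lemma~\ref{lem:polar}, and it preserves $Q_0(K)$. Consequently,
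\[
g=\sum_{j=0}^3\xi_j^{10}f_j^{[10e_j]},\qquad f_j\in Q_0(K),\qquad\|f_j\|_1\lesssim\|g\|_1 .
\]

\emph{Step 2: Reduction to a multiple of $b^2$.} By symmetry, consider $j=0$, and write $f^\sharp:=f^{[10e_0]}$. Let $g_0:=f_0$, and let $Z_0$ be the field given by Lemma~\ref{lem:octant} for $f_0$. With $\hat e_l$ the coordinate vectors, define recursively
\[
g_{l+1}:=-\nabla\xi_0\cdot Z_l\quad(0\le l\le3),\qquad Z_l:=(I_lg_l)\,\hat e_l\quad(1\le l\le3).
\]
Each $Z_l$ has degree $n+l+1$, is divisible by $x_1x_2x_3$, and satisfies $\dive Z_l=g_l$ and $\|Z_l\|_1\lesssim\|g\|_1$.

The fields $v_l:=\xi_0^{10-l}Z_l^\sharp$ have degree $n+1$ and vanish on $\partial K$ by \eqref{eq:p4}. Since $2(10-l)\ge10$, Lemma~\ref{lem:polar} gives $\|v_l\|_1\lesssim\|g\|_1$. By \eqref{eq:p2},
\[
\dive v_l=\frac{n+l-9}{n+l+1}\,\xi_0^{10-l}g_l^\sharp-(10-l)\,\xi_0^{9-l}g_{l+1}^\sharp ,
\]
and the fraction lies in $[1/2,1]$. Hence $\xi_0^{10}f_0^\sharp$ is a bounded combination of $\dive v_0,\dots,\dive v_3$ and $\xi_0^6g_4^\sharp$.

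Now $g_4=I_3I_2I_1g_1=x_1x_2x_3\,k$, where
\[
k(x):=\int_{[0,1]^3}g_1(t_1x_1,t_2x_2,t_3x_3)\,dt .
\]
The polynomial $k$ is divisible by $x_1x_2x_3$, and $\|k\|\le8\|g_1\|$. By \eqref{eq:p4}, $\xi_0^6g_4^\sharp=c\,b\,\xi_0^5k^\sharp$ with $0<c\le1$, and $\xi_0^5k^\sharp$ is divisible by $b$. Lemma~\ref{lem:polar} gives $\|\xi_0^5k^\sharp\|\lesssim\|g\|_1$. Summing over the four vertices, we obtain $v'\in X_I(K)$ and $y\in\PP_{n-8}(K)$ with
\[
g=\dive v'+b^2y,\qquad\|v'\|_1+\|by\|\lesssim\|g\|_1,\qquad\int_Kb^2y=0 .
\]

\emph{Step 3: The remainder.} Let $\partial_{ij}:=(a_j-a_i)\cdot\nabla$, and let $V_m(\beta)$ be the space of orthogonal polynomials of degree $m$ on $K$ for the weight $\xi^\beta$. These satisfy the classical equation \cite[Chapter 5]{DX}
\begin{equation}\label{eq:jacobi}
-\sum_{i<j}\partial_{ij}\big(\xi^\beta\xi_i\xi_j\,\partial_{ij}\varphi\big)=m(m+|\beta|+3)\,\xi^\beta\varphi\qquad\forall\varphi\in V_m(\beta).
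\end{equation}
Integration by parts also gives $\partial_{ij}V_m(\beta)\subseteq V_{m-1}(\beta+e_i+e_j)$. No boundary terms arise, because $a_j-a_i$ is tangent to the two faces on which $\xi_i\xi_j$ does not vanish.

Take $\xi^\beta=b^2$ and expand $y=\sum_{m\ge1}y_m$ with $y_m\in V_m(\beta)$. Set
\[
\varphi:=\sum_{m\ge1}\frac{y_m}{m(m+11)},\qquad
v'':=-b^2\sum_{i<j}\xi_i\xi_j\,(\partial_{ij}\varphi)\,(a_j-a_i).
\]
Then $v''\in X_I(K)$, and $\dive v''=b^2y$ by \eqref{eq:jacobi}. We use the energy identity associated with \eqref{eq:jacobi}, first for the weight $b^2$ and then for $b^2\xi_i\xi_j$. By orthogonality,
\[
\int_Kb^2\xi_i\xi_j|\partial_{ij}\varphi|^2+\int_Kb^2\xi_i\xi_j\xi_k\xi_l|\partial_{kl}\partial_{ij}\varphi|^2\lesssim\|by\|^2\qquad(i<j,\ k<l).
\]
Since $b\le\xi_k\xi_l\le1$ for every $k<l$, the product rule bounds $|\nabla v''|^2$ by a multiple of the sum of these integrands. Thus $\|v''\|_1\lesssim\|g\|_1$, and $v:=v'+v''$ is the required field. \qed

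\end{document}
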